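\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Uniform and asymptotic stability of the elliptic solutions of the sinh-Gordon equation in the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every elliptic solution of the sinh-Gordon equation is stable in $H^1\times L^2$, up to a slowly varying phase, under localized and under subharmonic perturbations. Neither the admissible size of the perturbation nor the stability constant depends on its period. On the line we also prove asymptotic stability in every cone lying strictly between two explicit sound speeds, and we show that these speeds are optimal. The proofs rest on a conservation law, obtained from the Lax pair, whose density is a sum of three squares.

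\noindent\textbf{AMS subject classifications.} 37K45, 35B35, 35B40, 35L71
\end{abstract}

\section{Introduction}

The sinh-Gordon equation
\begin{equation}\label{shg}
u_{tt}-u_{xx}+\sinh u=0,\qquad u(x,t)\in\R,
\end{equation}
is an integrable wave equation \cite{AS,McK} that occurs in surface geometry \cite{Chern} and in string dynamics \cite{LS}. Its periodic traveling waves $u=f(x-ct)$ are given by elliptic functions. Natali \cite{Natali} proved their orbital stability, for certain speeds, under zero-mean perturbations with the period $T$ of the wave. Sun and Deconinck \cite{SD} established spectral stability for the whole family. Their main theorem asserts orbital stability under $NT$-periodic perturbations in $H^3$, for each fixed $N$, with no control of the dependence on $N$.\footnote{In the arXiv version of \cite{SD}, the leading term of the Lyapunov functional is a multiple of $\int u_{xx}u_{xt}\,dx$, which takes both signs on high-frequency perturbations. We use neither that functional nor that theorem.} The recent results of \cite{LN} concern the opposite sign of the nonlinearity.

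Localized perturbations of periodic waves require a phase that depends on $x$, as in the dissipative theory \cite{JNRZ}. For Hamiltonian equations, nonlinear stability of this kind was first obtained for plane waves \cite{BGR,Zh}. Bukieda and de Rijk \cite{BR} recently gave a general method, which requires a conserved functional with a suitably nonnegative second variation. They applied it to the cnoidal waves of the KdV equation. Their theorem gives bounds in $H^2$, one derivative above the energy space, and no decay. For decaying perturbations of finite-gap KdV solutions, long-time asymptotics have been computed by nonlinear steepest descent \cite{MT}.

Here we prove three results, each for all elliptic solutions of \eqref{shg}.
\begin{itemize}
\item A perturbation of size $\eps$ in $H^1\times L^2$ remains $O(\eps)$ for all time, up to a phase whose gradient is $O(\eps)$ in $L^2$. This holds on the line and for every period $NT$, with constants independent of $N$. In particular the waves are orbitally stable in the energy space under all subharmonic perturbations, with distance $O(N\eps)$ from the orbit (Theorem 1).
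\item On the line, the perturbation and the phase gradient tend to zero in the energy norm on $V_1t\le x\le V_2t$, whenever $V_-<V_1<V_2<V_+$ and $\eps$ is small (Theorem 2). The speeds $V_\pm$ are given in \eqref{sound}. No weights or extra derivatives are assumed.
\item The phase modulation is necessary, and the factor $N$ and the speeds $V_\pm$ are optimal (Theorem 3).
\end{itemize}
We know of no earlier nonlinear stability result for these waves under localized perturbations. Nor do we know of an asymptotic stability theorem in the energy space for a periodic wave of a Hamiltonian equation, plane waves aside.

Several ideas come from earlier work. The Riccati form of a Lax pair is a classical source of conservation laws \cite{WSK}. Fixing the spectral parameter, instead of expanding in it, gives conserved quantities of low regularity \cite{KVZ,KL}. Monotonicity of a localized momentum was used for dark solitons in \cite{BGS}, following \cite{MM}. The new ingredients are the sum of squares in Lemma 1 and the positivity of a time-averaged momentum flux in Lemma 2.

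\section{The elliptic solutions in their rest frame}

A traveling wave satisfies $\frac12(c^2-1)f'^2+\cosh f=\E$. Nonconstant periodic solutions exist exactly when $|c|>1$ and $\E>1$. We fix such a pair and set
\[
\nu=\frac1c,\qquad \gamma=\frac1{\sqrt{1-\nu^2}},\qquad b=\sqrt{\frac{\E-1}{2}},\qquad k=\frac{b}{\sqrt{1+b^2}}=\sqrt{\frac{\E-1}{\E+1}}.
\]
Unless stated otherwise, the constants in $\lesssim$ and $\simeq$ depend only on $\E$ and $c$. The Lorentz transformation
\[
\xi=\gamma(x-\nu t),\qquad \tau=\gamma(t-\nu x)=-\gamma\nu(x-ct)
\]
preserves \eqref{shg} and makes the wave independent of $\xi$. Define
\[
\kappa(\theta)=\sqrt{1+b^2\sin^2\theta},\qquad U(\theta)=2\operatorname{arsinh}(b\sin\theta),
\]
and let $\Theta'=\kappa(\Theta)$, $\Theta(0)=0$. Then $\Phi=U\circ\Theta$ satisfies
\[
\Phi'=2b\cos\Theta,\qquad 2\sinh(\Phi/2)=2b\sin\Theta,\qquad \Phi''+\sinh\Phi=0.
\]
Up to translation the wave is $u=\Phi(\tau)$. Thus $f=U\circ\vartheta$, where $\vartheta(z)=\Theta(-\gamma\nu z)$. The minimal periods of $\Phi$ and $f$ are
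\begin{equation}\label{period}
T_0=\int_0^{2\pi}\frac{d\theta}{\kappa(\theta)},\qquad T=T_0\sqrt{c^2-1},
\end{equation}
and $dT_0/db<0$.

Let $\langle\cdot\rangle$ denote the mean value in $\tau$. We define the sound speed in the rest frame, and the two corresponding speeds in the original frame, by
\begin{equation}\label{sound}
\sigma_*=k\langle\cos^2\Theta\rangle=\frac{K(k)-E(k)}{kK(k)}\in(0,1),\qquad V_\pm=\frac{\nu\pm\sigma_*}{1\pm\nu\sigma_*}.
\end{equation}
Here $K$ and $E$ are the complete elliptic integrals. The mean is evaluated using $d\tau=d\theta/\kappa$ and $\kappa^2=(1+b^2)(1-k^2\cos^2\theta)$.

\section{The Lax pair and a positive conservation law}

Let $u$ be a smooth solution of \eqref{shg} on $\R^2$, and let $\partial_\pm=\partial_\tau\pm\partial_\xi$. The equation $\partial_+\partial_-u=-\sinh u$ is the compatibility condition of
\begin{equation}\label{lax}
\partial_\pm\Psi=\begin{pmatrix}\pm\frac14\partial_\pm u&-\frac12\lambda^{\pm1}e^{\mp u/2}\\[2pt] \frac12\lambda^{\pm1}e^{\pm u/2}&\mp\frac14\partial_\pm u\end{pmatrix}\Psi .
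\end{equation}
Take $\lambda=1$ and a real nonzero solution $\Psi=|\Psi|(\cos\frac\theta2,\sin\frac\theta2)^T$. With the abbreviations
\[
s=2\sinh\frac u2,\qquad h=\cosh\frac u2,\qquad S=\sin\theta,\qquad C=\cos\theta,\qquad \kappa=\kappa(\theta),
\]
the angle satisfies
\begin{equation}\label{angle}
\theta_\tau=h-\tfrac12Su_\xi,\qquad \theta_\xi=\tfrac12(Cs-Su_\tau).
\end{equation}
Hence \eqref{angle} has a unique smooth solution on $\R^2$ for each value of $\theta(0,0)$. We introduce
\[
W=(P,Q,R)=(u_\tau-2bC,\ u_\xi,\ s-2bS),
\]
which vanishes for $(u,\theta)=(\Phi,\Theta)$. Note that $\theta_\xi=\frac12(CR-SP)$. Differentiating $W$, and using \eqref{angle} and $\sinh u=sh$, we find
\begin{equation}\label{sys}
\begin{aligned}
P_\tau&=Q_\xi-bS^2Q-hR,\\
Q_\tau&=P_\xi+bS^2P-bSCR,\\
R_\tau&=hP+bSCQ,\\
R_\xi&=hQ+bSCP-bC^2R.
\end{aligned}
\end{equation}
The undifferentiated terms of the first three equations form a skew-symmetric matrix. Therefore $e=\frac12|W|^2$ satisfies $e_\tau=(PQ)_\xi$. Up to a constant, $e$ is the usual energy density minus $8b\,\partial_\xi\log|\Psi|$.

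We also need a momentum that is quadratic in $W$. Put $v=u-U(\theta)$. The form $C\,du-Sv\,d\theta=d(Cv)+CU'(\theta)\,d\theta$ is closed. By conservation of momentum, so is
\[
u_\tau u_\xi\,d\xi+\tfrac12(u_\tau^2+u_\xi^2-s^2+4b^2)\,d\tau-2b(C\,du-Sv\,d\theta).
\]
We write this form as $m\,d\xi+F\,d\tau$ and insert \eqref{angle}. This gives the second law below.

\medskip
\noindent\textbf{Lemma 1.} \emph{Smooth solutions of \eqref{shg} and \eqref{angle} satisfy}
\begin{equation}\label{laws}
\partial_\tau\,\tfrac12(P^2+Q^2+R^2)=\partial_\xi(PQ),\qquad m_\tau=F_\xi,
\end{equation}
\emph{where}
\[
m=PQ+bSv(CR-SP),\qquad F=\tfrac12(P^2+Q^2-R^2)+2bS(hv-R)-bS^2vQ.
\]

The angle also provides the phase of the wave. Since $\vartheta$ is a diffeomorphism of $\R$, we may define $\psi$ by
\begin{equation}\label{phase}
\theta=\vartheta(x-ct+\psi)=\Theta(\tau-\gamma\nu\psi),\qquad\text{so that}\qquad u=f(x-ct+\psi)+v.
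\end{equation}
From $ds/du\ge1$ and $h=\sqrt{1+s^2/4}$ we get $|v|\le|R|$ and $|h-\kappa|\le|R|/2$. Thus $|\theta_\xi|+|\theta_\tau-\kappa|\lesssim|W|$. Moreover,
\[
-\gamma\nu\kappa\psi_\xi=\theta_\xi,\quad -\gamma\nu\kappa\psi_\tau=\theta_\tau-\kappa,\quad v_\xi=Q-U'\theta_\xi,\quad v_\tau=P-U'\cdot(\theta_\tau-\kappa).
\]
Consequently, at every point,
\begin{equation}\label{point}
\mathcal N:=v^2+v_x^2+v_t^2+\psi_x^2+\psi_t^2\lesssim|W|^2.
\end{equation}

\section{Orbital stability}

Let $\X$ be $\R$ or $\R/NT\mathbb Z$, $N\ge1$. We consider initial data
\begin{equation}\label{data}
\begin{gathered}
u(x,0)=f(x+\psi_0(x))+v_0(x),\qquad u_t(x,0)=-cf'(x+\psi_0(x))+v_1(x),\\
\eps:=\|v_0\|_{H^1(\X)}+\|v_1\|_{L^2(\X)}+\|\psi_0'\|_{L^2(\X)}\le1,
\end{gathered}
\end{equation}
with $\psi_0\in H^1_{\rm loc}(\X)$. Ordinary perturbations correspond to $\psi_0=0$. On the line $\psi_0$ may be unbounded.

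We use the standard Cauchy theory, which follows from d'Alembert's formula and the positivity of the energy. Data in $H^1_{\rm loc}\times L^2_{\rm loc}$ give a unique solution in $C(\R;H^1_{\rm loc})\cap C^1(\R;L^2_{\rm loc})$. It depends continuously on the data, propagates with speed at most one, and is smooth for smooth data. We derive our estimates for smooth $u$. The Appendix removes this assumption.

\medskip
\noindent\textbf{The initial angle.} On $t=0$, the system \eqref{angle} reduces to
\begin{equation}\label{ode}
\theta_x=\gamma(\theta_\xi-\nu\theta_\tau)=\tfrac\gamma2s\cos\theta-\tfrac12u_t\sin\theta-\gamma\nu h.
\end{equation}
Write $\theta=\theta_0+\phi$ with $\theta_0=\vartheta(x+\psi_0)$. Since $u_t=2b\gamma\cos\theta_0+v_1$, this becomes
\begin{equation}\label{fix}
(\partial_x+\gamma b)\phi=\gamma b(\phi-\sin\phi)+g_0+g_1\cos(\theta_0+\phi)+g_2\sin(\theta_0+\phi),
\end{equation}
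where
\[
g_0=\gamma\nu\big[\kappa(\theta_0)(1+\psi_0')-h\big],\qquad g_1=\tfrac\gamma2(s-2b\sin\theta_0),\qquad g_2=-\tfrac12v_1.
\]
The embedding $H^1(\X)\subset L^\infty(\X)$ and the Fourier multiplier $(\partial_x+\gamma b)^{-1}:L^2(\X)\to H^1(\X)$ are bounded independently of $\X$. In particular $\|g_i\|_{L^2}\lesssim\eps$. On the ball of radius $r$ in $H^1$, the right side of \eqref{fix} has $L^2$ norm $O(r^3+\eps)$ and Lipschitz constant $O(r^2+\eps)$. For small $\eps$ the contraction principle gives a solution with $\|\phi\|_{H^1}\lesssim\eps$.

At $t=0$, the functions $u_\tau-2b\cos\theta_0$, $u_\xi$ and $s-2b\sin\theta_0$ are $O(\eps)$ in $L^2$, by \eqref{data}. Therefore
\begin{equation}\label{init}
\|W(\cdot,0)\|_{L^2(\X)}+\|\psi(\cdot,0)-\psi_0\|_{L^2(\X)}\lesssim\eps.
\end{equation}
We take the solution of \eqref{angle} that equals $\theta_0+\phi$ at the origin. By uniqueness for \eqref{ode}, it equals $\theta_0+\phi$ on all of $t=0$. In the periodic case, $\theta(x+NT,t)-\theta(x,t)$ is a constant multiple of $2\pi$ at $t=0$, and hence for all $t$ by uniqueness. So $W$ and $\psi$ are $NT$-periodic.

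\medskip
\noindent\textbf{Bounds for all time.} By Lemma 1 there is a function $\Lambda$ on $\R^2$ with
\[
d\Lambda=e\,d\xi+PQ\,d\tau=\rho_0\,dx+\rho_1\,dt,\qquad \rho_0=\gamma(e-\nu PQ),\quad \rho_1=\gamma(PQ-\nu e).
\]
Since $|PQ|\le e$ and $\rho_0\pm\rho_1=\gamma(1\mp\nu)(e\pm PQ)$, we have
\begin{equation}\label{lab}
\partial_t\rho_0=\partial_x\rho_1,\qquad |\rho_1|\le\rho_0\simeq|W|^2.
\end{equation}
On a circle, $\int\rho_0\,dx$ is conserved. On the line, \eqref{lab} gives
\[
\Lambda(x-|t|,0)\le\Lambda(x,t)\le\Lambda(x+|t|,0),
\]
so the oscillation of $\Lambda$ over $\R^2$ is $\int\rho_0(x,0)\,dx$. Together with \eqref{init}, this yields
\begin{equation}\label{bound}
\sup_t\int_\X|W|^2dx\lesssim\eps^2,\qquad\text{and, if }\X=\R,\qquad \sup_\tau\int_\R|W|^2d\xi\lesssim\eps^2.
\end{equation}

We record three consequences of \eqref{point} and \eqref{bound}. First, $\|v\|_{L^\infty}\lesssim\eps$, and hence $\|R\|_{L^\infty}\lesssim\eps$. Second,
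\begin{equation}\label{holder}
|\psi(x,t)-\psi(x',t')|\lesssim\eps\,(|x-x'|+|t-t'|)^{1/2},
\end{equation}
where on a circle we restrict to distances at most $T$. For the increment in $x$ this is the Cauchy--Schwarz inequality. For the increment in $t$, compare $\psi$ with its average over an $x$-interval of length $|t-t'|$. Third, for an interval or a circle $I$, let
\[
\dist_I(t)=\inf_{z_0\in\R}\big\|(u,u_t)(\cdot,t)-(f,-cf')(\cdot+z_0)\big\|_{H^1(I)\times L^2(I)}.
\]
Choosing $z_0+ct$ to be the mean of $\psi$ over $I$, Poincar\'e's inequality gives
\begin{equation}\label{poinc}
\dist_I(t)\lesssim(1+|I|)\Big(\int_I\mathcal N\,dx\Big)^{1/2}.
\end{equation}
Finally, $\psi-\psi_0$ is estimated by \eqref{init} and integration of $\psi_t$. With the Appendix, we obtain our first theorem.

\medskip
\noindent\textbf{Theorem 1 (Uniform stability in the energy space).} \emph{There are $\eps_0,M>0$, depending only on $\E$ and $c$, with the following property. Let $\X=\R$ or $\X=\R/NT\mathbb Z$, and let $u$ solve \eqref{shg} with data \eqref{data} of size $\eps<\eps_0$. Then $u=f(x-ct+\psi)+v$ with a continuous phase $\psi$ on $\X\times\R$, and for all $t\in\R$}
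\begin{gather}
\|v\|_{H^1(\X)}+\|v_t\|_{L^2(\X)}+\|\psi_x\|_{L^2(\X)}+\|\psi_t\|_{L^2(\X)}\le M\eps,\label{main}\\
\|\psi(\cdot,t)-\psi_0\|_{L^2(\X)}\le M(1+|t|)\,\eps.\label{growth}
\end{gather}
\emph{For every bounded interval $I\subset\X$, $\dist_I(t)\le M(1+|I|)\eps$. In the periodic case,}
\begin{equation}\label{orb}
\sup_{t\in\R}\dist_\X(t)\le MN\eps.
\end{equation}

For fixed $N$, orbital stability in $H^2\times H^1$ follows as in \cite{BLN}. With $u_\pm=u_t\pm u_x$, the two integrals
\[
\int_\X\big[(2\partial_xu_\pm\mp\sinh u)^2+\tfrac14u_\pm^4+u_\pm^2\cosh u\big]dx
\]
are conserved. Let data converge to the wave in $H^2\times H^1$, and evaluate the solutions at arbitrary times. The resulting states are bounded in $H^2\times H^1$, and by \eqref{orb} a subsequence converges weakly to a translate of the wave. The conserved integrals force the norms $\|\partial_xu_\pm\|_{L^2}$ to converge to those of the limit, so the convergence is strong.

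\section{The linear problem}

To prove decay we show that the momentum flux has a sign. This is false pointwise, but true after averaging in $\tau$. Taylor's formula gives $R=hv-\frac18sv^2+O(v^3)$ and $v=R/\kappa+O(R^2)$. Since $\|R\|_{L^\infty}\lesssim\eps$,
\begin{equation}\label{cubic}
|m-m_2|+|F-F_2|\lesssim\eps|W|^2,
\end{equation}
where
\[
m_2=PQ+\frac{bS}{\kappa}R(CR-SP),\qquad F_2=\frac12\Big(P^2+Q^2-\frac{R^2}{\kappa^2}\Big)-\frac{bS^2}{\kappa}QR.
\]
We extend $m_2$ and $F_2$ to Hermitian forms on $\mathbb C^3$.

In this section $\theta=\Theta(\tau+\tau_*)$ for some constant $\tau_*$, and $'=d/d\tau$. By the \emph{linear system} we mean \eqref{sys} with this $\theta$ and with $h$ replaced by $\kappa$. For a Fourier mode $W(\tau)e^{ip\xi}$, $p\in\R$, its first three equations define a unitary flow on $\mathbb C^3$. The fourth says that $W$ lies in the plane
\[
\Pi(p,\theta)=\{W:\ (ip+bC^2)R=\kappa Q+bSCP\}.
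\]
For each $p$ we exhibit a two-dimensional space of solutions of all four equations. This shows that the flow preserves these planes and that there are no other solutions. With $q=1+2b^2S^2$, we use
\begin{equation}\label{ids}
\begin{gathered}
S'=\kappa C,\qquad C'=-\kappa S,\qquad \kappa'=b^2SC,\qquad S''+qS=b^2S,\\
\Big(\frac{SC}{\kappa}\Big)'=\frac{C^2}{\kappa^2}-S^2=C^2-(1+b^2)\frac{S^2}{\kappa^2}.
\end{gathered}
\end{equation}

\noindent\textbf{\emph{Case I:}} $p\ne0$. Let $w$ solve the Lam\'e equation $w''+(p^2+q)w=0$, which is the linearization of \eqref{shg}. Set
\[
\phi=\frac{\kappa Cw-Sw'}{2(b+ip)},\qquad W=(w'+2bS\phi,\ ipw,\ \kappa w-2bC\phi).
\]
Then $\phi'=\frac12(b-ip)Sw$ and $CR-SP=2ip\phi$, and the four equations follow by substitution. The same relations and \eqref{ids} give
\begin{equation}\label{forms}
m_2=p\im(\bar ww'),\qquad F_2=\tfrac12\big(|w'|^2+(p^2-q)|w|^2\big)+G'=p^2|w|^2+\big(G+\tfrac12\re(\bar ww')\big)',
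\end{equation}
where $G=2bS\re(\bar w\phi)-2b^2SC|\phi|^2/\kappa$.

We solve the Lam\'e equation by Hermite's method \cite[Ch.~23]{WW}. Let
\[
y=p^2+b^2C^2,\qquad D=|p|\sqrt{(p^2+b^2)(p^2+1+b^2)}.
\]
By \eqref{ids}, $\frac12yy''-\frac14y'^2+(p^2+q)y^2=D^2$. Hence the periodic function $r=(\frac12y'+iD)/y$ solves $r'+r^2+p^2+q=0$. It follows that $w_*=\sqrt y\,\exp(iD\int d\tau/y)$ and $\bar w_*$ are independent bounded solutions. Differentiating the equation for $r$ in $p$ gives $(w_*^2\,\partial_pr)'=-2p\,w_*^2$, so $\langle w_*^2\rangle=0$. For $w=\alpha w_*+\beta\bar w_*$, \eqref{forms} now yields
\[
\langle F_2\rangle=p^2\langle y\rangle(|\alpha|^2+|\beta|^2),\qquad m_2=pD(|\alpha|^2-|\beta|^2).
\]
The ratio of the coefficients satisfies
\[
\frac{|p|\langle y\rangle}{D}=\bigg(\frac{p^2+b^2\langle C^2\rangle}{p^2+b^2}\bigg)^{1/2}\bigg(\frac{p^2+b^2\langle C^2\rangle}{p^2+1+b^2}\bigg)^{1/2}\ge k\langle C^2\rangle=\sigma_*,
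\]
because both factors increase with $p^2$.

\medskip
\noindent\textbf{\emph{Case II:}} $p=0$. The solutions are $W=\alpha(C,0,S)+\beta(-\kappa S,bC,\kappa C)$. They have $m_2=b\re(\bar\alpha\beta)$ and
\[
2F_2=|\alpha|^2\Big(C^2-\frac{S^2}{\kappa^2}\Big)+|\beta|^2\big(b^2C^2-(\kappa SC)'\big)+\re(\bar\alpha\beta)\,g(\theta),
\]
where $g$ is odd and periodic, and so has mean zero. By \eqref{ids}, $\langle S^2/\kappa^2\rangle=\langle C^2\rangle/(1+b^2)$. Therefore
\[
\langle F_2\rangle=\frac{b^2\langle C^2\rangle}{2}\Big(\frac{|\alpha|^2}{1+b^2}+|\beta|^2\Big)\ge\sigma_*\,b|\alpha\beta|.
\]

In both cases, every nonzero solution has $\langle F_2\rangle>0$ and $\langle F_2\rangle\ge\sigma_*|m_2|$. Thus
\begin{equation}\label{pos}
\langle F_2+\eta m_2\rangle>0\qquad\text{for }|\eta|<\sigma_*.
\end{equation}
We need a uniform version of \eqref{pos} that applies to approximate solutions.

\medskip
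\noindent\textbf{Lemma 2.} \emph{Let $0<\sigma<\sigma_*$. There are $\ell,d_1,M_1>0$ such that the following holds for all $|\eta|\le\sigma$, all $\tau_*$ and all intervals $I$ of length $\ell$. Let $Z:\R\times I\to\R^3$ be smooth with compact support in $\xi$, and let $\mathcal RZ\in\R^4$ be its residual in the linear system. Then}
\[
\iint_{\R\times I}(F_2+\eta m_2)[Z]\ge d_1\iint_{\R\times I}|Z|^2-M_1\iint_{\R\times I}|\mathcal RZ|^2.
\]

\noindent\emph{Proof.} We first find $\ell,d_0>0$ such that every exact Fourier mode satisfies
\begin{equation}\label{mode}
\int_I(F_2+\eta m_2)[W]\,d\tau\ge d_0\int_I|W|^2d\tau.
\end{equation}
On $\Pi(p,\theta)$ we have $|p||R|\lesssim|W|$. So there is $p_1$ such that $F_2+\eta m_2\ge\frac14(1-\sigma)|W|^2$ pointwise for $|p|\ge p_1$.

For the other modes, consider the set of $(p,\eta,\theta,W)$ with $|p|\le p_1$, $|\eta|\le\sigma$, $\theta\in\R/2\pi\mathbb Z$, $W\in\Pi(p,\theta)$ and $|W|=1$. It is compact and invariant under the flow. By \eqref{pos}, the integral of $F_2+\eta m_2$ along the orbit of any point exceeds $1$ at some time. The same time works for nearby points. By compactness these times can be taken from a finite set, with maximum $\ell_0$. An orbit segment of length $\ell$ then splits into at least $\ell/\ell_0-1$ pieces that each contribute more than $1$, and a remainder of length at most $\ell_0$. This gives \eqref{mode} for large $\ell$.

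Now choose $\tau_1\in I$ with $\|\mathcal RZ(\tau_1)\|_{L^2}^2\le\ell^{-1}\iint|\mathcal RZ|^2$. Project the Fourier transform $\hat Z(p,\tau_1)$ orthogonally onto $\Pi(p,\theta(\tau_1))$, and let $Z^0$ be the exact solution with this value at $\tau_1$. In the equation of $\Pi$ the coefficient of $Q$ is $\kappa\ge1$, so $\|(Z-Z^0)(\tau_1)\|_{L^2}\le\|\mathcal RZ(\tau_1)\|_{L^2}$. Duhamel's formula for the unitary flow gives
\[
\iint|Z-Z^0|^2\le(1+\ell)^2\iint|\mathcal RZ|^2.
\]
By \eqref{mode} and Plancherel's theorem, $\iint(F_2+\eta m_2)[Z^0]\ge d_0\iint|Z^0|^2$. The forms have bounded coefficients, so Young's inequality completes the proof. \hfill$\square$

\section{Asymptotic stability}

Let $\X=\R$ and $0<\sigma_0<\sigma<\sigma_*$. In this section constants may also depend on $\sigma_0$ and $\sigma$. We show that, for small $\eps$,
\begin{equation}\label{mor}
\int_1^\infty\!\!\int_{|\xi|\le\sigma_0\tau}|W|^2\,d\xi\,\frac{d\tau}{\tau}\lesssim\eps^2.
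\end{equation}

Choose $\chi$ with $0\le\chi'\in C_c^\infty(-\sigma,\sigma)$ and $\chi'=1$ on $[-\sigma_0,\sigma_0]$. Set
\[
J(\tau)=\int_\R\chi(\xi/\tau)\,m\,d\xi,\qquad \omega(\xi,\tau)=\tau^{-1}\chi'(\xi/\tau).
\]
By \eqref{bound} and \eqref{cubic}, $\int(|m|+|F|)\,d\xi\lesssim\eps^2$, so $|J|\lesssim\eps^2$. Take $\ell$ from Lemma 2, and let $I=[\tau_0,\tau_0+\ell]$ with $\tau_0\ge1$. The second law in \eqref{laws} gives
\begin{equation}\label{vir}
J(\tau_0)-J(\tau_0+\ell)=\iint_{\R\times I}\omega\Big(F+\frac\xi\tau m\Big).
\end{equation}

The phase need not be close to a constant on this strip, so we cut the strip into boxes. Fix $\zeta\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\zeta(\cdot-j)^2=1$. For $L\ge1$ put
\[
\zeta_j(\xi)=\zeta(\xi/L-j),\qquad \mathcal B_j=[(j-1)L,(j+1)L]\times I,\qquad \delta=L^{-1}+\eps\sqrt L,
\]
and suppose $\delta\le1$. Let $\psi_j$ be the value of $\psi$ at $(\xi,\tau)=(jL,\tau_0)$, and let $\theta_j=\Theta(\tau-\gamma\nu\psi_j)$. By \eqref{phase}, \eqref{holder} and $\|R\|_{L^\infty}\lesssim\eps$,
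\[
|\theta-\theta_j|+|h-\kappa(\theta_j)|\lesssim\eps\sqrt L\qquad\text{on }\mathcal B_j.
\]
It follows from \eqref{sys} that $\zeta_jW$ solves the linear system for $\theta_j$ with a residual that is $O(\delta|W|)$ and supported in $\mathcal B_j$. Replacing $\theta$ by $\theta_j$ in $F_2$ and $m_2$ costs $O(\delta|W|^2)$. Lemma 2 and \eqref{cubic} therefore give, for $|\eta|\le\sigma$,
\begin{equation}\label{box}
\iint_{\mathcal B_j}\zeta_j^2(F+\eta m)\ge d_1\iint_{\mathcal B_j}\zeta_j^2|W|^2-M_2\delta\iint_{\mathcal B_j}|W|^2,
\end{equation}
with $M_2$ independent of $j$, $\tau_0$, $L$ and $\eps$.

We take $\eta=jL/\tau_0$ in \eqref{box}, multiply by $\omega(jL,\tau_0)\ge0$, and sum over $j$. Only indices with $|\eta|\le\sigma$ contribute. The gradients of $\omega$ and $\omega\xi/\tau$ are $O(\tau^{-2})$, so both functions vary by $O(L\tau_0^{-2})$ on each box. Almost every point lies in two boxes. Using \eqref{vir} and \eqref{bound}, we arrive at
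\[
J(\tau_0)-J(\tau_0+\ell)\ge(d_1-2M_2\delta)\iint_{\R\times I}\omega|W|^2-M_3L\,\eps^2\tau_0^{-2}.
\]
Choose $L$ large and then $\eps$ small, so that $2M_2\delta\le d_1/2$. Summing over $\tau_0=1,1+\ell,1+2\ell,\dots$ proves \eqref{mor}. By the Appendix, \eqref{mor} and \eqref{lab} hold for all sufficiently small data \eqref{data}, smooth or not.

We return to the original frame. Let $[V_1,V_2]\subset(V_-,V_+)$, and let $0\le\chi_1\in C_c^\infty(V_-,V_+)$ equal $1$ near $[V_1,V_2]$. Note that
\[
\frac\xi\tau=\frac{x/t-\nu}{1-\nu x/t},\qquad d\xi\,d\tau=dx\,dt.
\]
For $t>0$, on the support of $\chi_1(x/t)$ we thus have $\tau\simeq t$ and $|\xi|\le\sigma_0\tau$ for some $\sigma_0<\sigma_*$. By \eqref{lab}, the function $H(t)=\int\chi_1(x/t)\rho_0\,dx\ge0$ satisfies
\[
H'(t)=-\frac1t\int\chi_1'(x/t)\Big(\rho_1+\frac xt\rho_0\Big)dx.
\]
By \eqref{mor}, both $|H'(t)|$ and $H(t)/t$ are integrable at infinity. The first fact shows that $H$ has a limit, and the second that the limit is zero. In view of \eqref{point} and \eqref{poinc}, this establishes the following result.

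\medskip
\noindent\textbf{Theorem 2 (Asymptotic stability).} \emph{Let $V_-<V_1<V_2<V_+$, with $V_\pm$ given by \eqref{sound}. There is $\eps_1=\eps_1(\E,c,V_1,V_2)>0$ such that, for $\X=\R$ and data \eqref{data} with $\eps<\eps_1$, the decomposition of Theorem 1 satisfies}
\begin{equation}\label{decay}
\lim_{t\to\infty}\int_{V_1t}^{V_2t}\big(v^2+v_x^2+v_t^2+\psi_x^2+\psi_t^2\big)\,dx=0.
\end{equation}
\emph{Moreover, the solution converges locally to the orbit of the wave: for every $r>0$,}
\[
\lim_{t\to\infty}\ \sup_{V_1t\le x_0\le V_2t}\dist_{(x_0-r,\,x_0+r)}(t)=0.
\]

The theorem gives no rate, and it does not assert that the phase itself converges.

\section{Optimality}

\textbf{(a) The phase.} By \eqref{period} and the implicit function theorem, for small $\delta>0$ there is a wave $f_\delta$ of speed $c+\delta$ and period $T$, with $f_\delta(0)=0$ and $\|f_\delta-f\|_{C^1}\lesssim\delta$. Let $n$ be a large integer, equal to $\lfloor N/2\rfloor$ in the periodic case, and let $\delta\le1/n$. Take the data $(f_\delta,-(c+\delta)f_\delta')$ on $[0,nT]$ and $(f,-cf')$ elsewhere. They have $\psi_0=0$ and $0<\eps\lesssim\delta\sqrt n$.

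At time $t_n=nT/4$, finite speed of propagation gives
\[
u=f_\delta(x-(c+\delta)t_n)\ \text{ on }[t_n,3t_n],\qquad u=f(x-ct_n)\ \text{ outside }[-t_n,5t_n].
\]
Each region contains at least $n/4$ periods, and the two phases differ by $\delta t_n\le T/4$. Any $z_0$ is therefore at distance at least $\delta t_n/2$, modulo $T$, from one of them. Over one period, the $L^2$ distance between two translates of $f$ is comparable to the distance between their phases modulo $T$. Hence, for large $n$,
\begin{equation}\label{lower}
\inf_{z_0}\|u(\cdot,t_n)-f(\cdot+z_0)\|_{L^2(\X)}\gtrsim\sqrt n\,\delta t_n\gtrsim n\eps.
\end{equation}
On the line, \eqref{lower} forces $\|\psi(\cdot,t_n)\|_{L^2}\gtrsim t_n\eps$ for every decomposition that obeys \eqref{main}. If $\delta=1/n$, then $\eps\lesssim n^{-1/2}$, while the same argument gives $\inf_{z_0}\|u(\cdot,t_n)-f(\cdot+z_0)\|_{L^\infty}\gtrsim1$.

\medskip
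\noindent\textbf{(b) The sound speeds.} We construct small dark breathers by a binary Darboux transformation, cf.~\cite{MS}. For $u=\Phi(\tau)$, \eqref{lax} gives $\Psi_\xi=\mathcal M(\tau)\Psi$, where
\[
\mathcal M=\frac14\begin{pmatrix}\Phi'&\lambda^{-1}e^{\Phi/2}-\lambda e^{-\Phi/2}\\ \lambda e^{\Phi/2}-\lambda^{-1}e^{-\Phi/2}&-\Phi'\end{pmatrix}
\]
has eigenvalues $\pm\mu$ with $16\mu^2=2\E-\lambda^2-\lambda^{-2}$. Let $\lambda_\pm=(\E\pm\sqrt{\E^2-1})^{1/2}$. For $\lambda_-<\lambda<\lambda_+$ we take $\mu>0$ and a real nonzero solution $\Psi=e^{\mu\xi}\Psi^0(\tau)$ of \eqref{lax}. Define $A$ by
\[
\partial_+A=\lambda e^{\Phi/2}\Psi_1^2,\qquad \partial_-A=-\lambda^{-1}e^{\Phi/2}\Psi_2^2,\qquad A\to1\ \text{ as }\xi\to-\infty.
\]
This is consistent, since both mixed derivatives equal $-e^\Phi\Psi_1\Psi_2$. The function $B=A-2\Psi_1\Psi_2$ satisfies
\[
\partial_+B=\lambda e^{-\Phi/2}\Psi_2^2,\qquad \partial_-B=-\lambda^{-1}e^{-\Phi/2}\Psi_1^2,\qquad \partial_+\partial_-B=e^{-\Phi}\Psi_1\Psi_2.
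\]
Both functions increase in $\xi$, so $A,B>1$. These formulas give
\[
\partial_+\partial_-\log A=\tfrac14e^{\Phi}(B^2/A^2-1),\qquad \partial_+\partial_-\log B=\tfrac14e^{-\Phi}(A^2/B^2-1).
\]
Hence $\tilde u=\Phi+2\log(B/A)$ is a smooth solution of \eqref{shg}.

Put $Y=\frac12(A+B)-1$, so that $Y_\xi=2\mu Y\simeq|\Psi|^2$. The ratios $a_1=Y_\tau/Y_\xi$ and $a_2=2\Psi_1\Psi_2/Y_\xi$ depend only on $\lambda$, $\Phi$ and the direction of the eigenvector $\Psi^0$. They are therefore $T_0$-periodic functions of $\tau$. We have $|a_1|\le1$, and by \eqref{lax} $|a_2|+|a_2'|\lesssim1$ uniformly in $\lambda$. In these terms,
\begin{equation}\label{breather}
\tilde u=\Phi-4\operatorname{artanh}\Big(\mu a_2\frac{Y}{1+Y}\Big),\qquad Y=\exp\Big(2\mu\xi+2\mu\int_0^\tau a_1\Big),
\end{equation}
after normalizing $\Psi$. So $\tilde u$ is invariant under $(\xi,\tau)\mapsto(\xi-\langle a_1\rangle T_0,\tau+T_0)$. Also $\tilde u_\xi\not\equiv0$, because by \eqref{lax} neither component of $\Psi$ vanishes on an open set.

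Let $\lambda\to\lambda_\pm$, so that $\mu\to0$. The direction of $\Psi^0$ is the range of $\mathcal M+\mu$. It converges uniformly to the kernel of the limiting matrix, which is nilpotent and nonzero. There $\Psi_1^2:\Psi_2^2=\mathcal M_{12}:(-\mathcal M_{21})$, which gives
\[
\partial_+Y:\partial_-Y=(\lambda^2-\cosh\Phi):(\lambda^{-2}-\cosh\Phi).
\]
Hence
\[
a_1\to\frac{2(\E-\cosh\Phi)}{\lambda_\pm^2-\lambda_\pm^{-2}}=\pm k\cos^2\Theta.
\]
The velocity $-\langle a_1\rangle$ of the breather tends to $\mp\sigma_*$. In the original frame it tends to $V_\mp$.

It remains to see that the data are small. As $\xi\to\infty$, $\tilde u$ tends to a $T_0$-periodic solution $u_\infty(\tau)$ that is within $O(\mu)$ of $\Phi$ in $C^1$. Since $dT_0/db\ne0$, it has the same amplitude as $\Phi$ for small $\mu$. Thus $u_\infty=\Phi(\tau+\tau_\mu)$ with $\tau_\mu=O(\mu)$. On $t=0$ we have $\partial_x\log Y=2\mu\gamma(1-\nu a_1)\ge d_2\mu$, with $d_2=2\gamma(1-|\nu|)$. By \eqref{breather}, $\tilde u-\Phi$ for $x\le0$ and $\tilde u-u_\infty$ for $x\ge0$ are $O(\mu e^{-d_2\mu|x|})$, and so are their first derivatives. Let $\psi_0$ equal $0$ for $x\le0$, equal $-\tau_\mu/(\gamma\nu)$ for $x\ge1$, and be linear in between. Then the data of $\tilde u$ have the form \eqref{data} with $\eps\lesssim\sqrt\mu$.

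For any decomposition $u=f(x-ct+\psi)+v$ we have $u_\xi=f'\psi_\xi+v_\xi$. So \eqref{decay} implies $\int_{V_1t}^{V_2t}u_\xi^2\,dx\to0$. By its invariance, $\tilde u$ violates this when its velocity lies in $(V_1,V_2)$. We collect these conclusions.

\medskip
\noindent\textbf{Theorem 3 (Optimality).} \emph{(a) The factor $N$ in \eqref{orb} cannot be replaced by $o(N)$. On the line, the factor $1+|t|$ in \eqref{growth} cannot be replaced by $o(|t|)$. There are arbitrarily small perturbations in $H^1(\R)\times L^2(\R)$ whose solutions leave a fixed $L^\infty$ neighborhood of the orbit of $f$.}

\emph{(b) If $V_+$ or $V_-$ lies in $(V_1,V_2)$, there are data \eqref{data} of arbitrarily small size for which \eqref{decay} fails, whatever phase is chosen.}

\medskip
For the KdV equation, it is suggested in \cite{BR} that the analogue of \eqref{growth} holds with $(1+t)^{1/2}$. Part (a) shows that for \eqref{shg} no such bound holds uniformly in the data.

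\section*{Appendix}

\textbf{Lemma 3.} \emph{Let $u$ have data \eqref{data}, with $\eps$ strictly below the threshold of Section 4. There is a continuous $\theta$ satisfying \eqref{angle}, with $\theta_x,\theta_t,W\in C(\R;L^2_{\rm loc})$, for which \eqref{point}, \eqref{init}, \eqref{lab} and the first bound in \eqref{bound} hold. If $\X=\R$ and $\eps$ is strictly below the threshold of Section 6, then \eqref{mor} holds too.}

\medskip
\noindent\emph{Proof.} Using a partition of unity and mollification, choose smooth data whose differences from the given data tend to zero in $H^1(\X)\times L^2(\X)$. They have the form \eqref{data} with the same $\psi_0$ and with sizes $\eps_n\to\eps$. The solutions $u^n$ converge to $u$ in $C(\R;H^1_{\rm loc})\cap C^1(\R;L^2_{\rm loc})$.

By \eqref{init} and \eqref{holder}, the phases $\psi^n$ are locally bounded and equicontinuous. Along a subsequence, $\psi^n$ and $\theta^n$ converge locally uniformly. The right sides of \eqref{angle} and the vectors $W^n$ are affine in the first derivatives of $u^n$, with coefficients continuous in $(u^n,\theta^n)$. Hence $\theta^n_x$, $\theta^n_t$ and $W^n$ converge in $C(\R;L^2_{\rm loc})$.

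Thus \eqref{angle} and \eqref{point} hold for each $t$ and almost every $x$. The conservation law in \eqref{lab} is quadratic in $W$, so it holds in the sense of distributions. The bounds \eqref{init}, \eqref{bound} and \eqref{mor} pass to the limit on compact sets, and then hold globally by monotone convergence. \hfill$\square$

\end{document}
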